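# A short proof of the Bobiński–Schmude presentation of derived Hall algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobiński and Schmude gave generators and relations for the Hall algebras of $K^b(\operatorname{proj}\Lambda)$ and $D^b(\operatorname{mod}\Lambda)$, where $\Lambda$ is a one-cycle gentle algebra of infinite global dimension. We prove both presentations, for all parameters, by one short argument. It uses two commutator formulas in the Hall algebra and one computation with three elements satisfying the quantum Serre relations. We also correct three small errors in the second list of relations.

## 1. Introduction

Fix a field $\mathbb F$ with $q$ elements. The main theorem of Bobiński and Schmude [BS] presents the Hall algebras of two explicit triangulated categories $\mathcal X(r,m)\subset\mathcal C(r,m)$, for $r,m\ge1$. These include the perfect and the bounded derived categories of all one-cycle gentle algebras of infinite global dimension.

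**Previous work.** The proof in [BS] determines the cone of every map from a generator to an arbitrary object, in order to filter the Hall algebra by dimension vectors. It then straightens words by two long case analyses and compares dimensions.

Keller, Yang and Zhou [KYZ] had earlier treated the categories generated by a spherical object, including the perfect derived category of the dual numbers.

Recently Chen and Yang [CY2] treated graded gentle one-cycle algebras, excluding three values of an integer invariant. For the algebras considered here, their hypothesis is $r\ge2$. Their proof uses a description by triangulated orbit categories [CY1] and Ringel's presentation of Hall algebras of type $A$.

**What is new.** We prove both presentations of [BS] for all $r,m\ge1$, with the original generators. The proof has three parts.

1. Ordered monomials in the indecomposables form a basis of the Hall algebra (§3.1).
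2. Two commutator formulas give all the relations, and an explicit polynomial in the generators for each indecomposable (§3.2).
3. Ordered monomials in these polynomials span the presented algebra (§5). The point is that, to leading order, the polynomials belonging to intervals with the same right end commute up to scalars. This comes from the computation in §4.

We need no filtration by dimension vectors, no dimension count and no order on words, and we compute cones only between indecomposables. Neither orbit categories nor Ringel's theorem are used. The case $r=1$ needs no separate argument.

The only result on Hall algebras that we quote is the theorem of Toën and Xiao–Xu that defines them. Section 6 matches our relations with those of [BS] and records the corrections.

**Credit.** Lemma 3(a) is the triangulated form of an argument in [GP, BG]. Lemma 6 is in the spirit of the classical treatments of quantum root vectors [Y, R]. The rewriting (9) of Hall numbers appears in [BS], and twisting by a bilinear form is a standard device that also appears in [CY2]. Everything we need from these sources is proved below.

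## 2. Statement

### 2.1. Hall algebras

Let $\mathcal T$ be an essentially small, Hom-finite, Krull–Schmidt triangulated $\mathbb F$-category such that, for all $M,N$, we have $\operatorname{Hom}(M,\Sigma^{-n}N)=0$ for $n\gg0$. Put
$$\{M,N\}=\prod_{n>0}|\operatorname{Hom}(M,\Sigma^{-n}N)|^{(-1)^n},\qquad \langle M,N\rangle=|\operatorname{Hom}(M,N)|\,\{M,N\},$$
and $\operatorname{fib}f=\Sigma^{-1}\operatorname{cone}f$. By [T, XX], the two expressions
$$F^L_{M,N}=\frac{\#\{f\colon M\to L\mid \operatorname{cone}f\cong N\}}{|\operatorname{Aut}M|}\frac{\{M,L\}}{\{M,M\}}
=\frac{\#\{f\colon L\to N\mid \operatorname{fib}f\cong M\}}{|\operatorname{Aut}N|}\frac{\{L,N\}}{\{N,N\}}\tag{1}$$
agree, and $M\cdot N=\sum_LF^L_{M,N}L$ is an associative product on the $\mathbb Q$-space with basis the isomorphism classes. This is the Hall algebra $\mathcal H(\mathcal T)$. Its unit is the zero object.

### 2.2. The categories

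Fix $r,m\ge1$. Let $I$ be the abelian group generated by $1$ and $\sigma$ subject to $r\sigma=m$. The set $T=\{0,\sigma,\dots,(r-1)\sigma\}$ represents the cosets of $\mathbb Z$ in $I$, and $t$ always denotes an element of $T$. Put $\varepsilon=\delta_{\sigma,1}$, so $\varepsilon=1$ exactly when $r=m=1$.

There is a homomorphism $I\to\mathbb Q$ with $1\mapsto1$ and $\sigma\mapsto m/r$. Hence $i\sigma+j\ne0$ for integers $i,j\ge0$ not both zero. We use this without comment. Write $a\le b$ if $b-a\in\mathbb N=\{0,1,\dots\}$, and adjoin a largest element $\infty$, fixed by translations.

The category $\mathcal C=\mathcal C(r,m)$ has indecomposable objects $X_{a,b}$, where $a\in I$ and $a\le b\le\infty$. We abbreviate
$$X_a=X_{a,a},\qquad Z_a=X_{a,\infty}.$$
The space $\operatorname{Hom}(X_{a,b},X_{c,d})$ has a basis consisting of

- an arrow of degree $0$, if $a\le c\le b\le d$;
- an arrow of degree $1$, if $d\neq\infty$ and $c\le a+\sigma-1\le d\le b+\sigma-1$.

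The composite of two arrows is the arrow of the total degree if there is one, and is zero otherwise. As in [BS], we suppose given any triangulated structure on $\mathcal C$ with $\Sigma X_{a,b}=X_{a+\sigma,b+\sigma}$. The hypotheses of §2.1 hold, and each $\operatorname{End}X_{a,b}$ is local with residue field $\mathbb F$.

Let $\mathcal X=\mathcal X(r,m)$ consist of the sums of the $X_{a,b}$ with $b\ne\infty$. It is a triangulated subcategory, as we check in §3.2.

### 2.3. The presentation

If elements $f,g$ of a $\mathbb Q$-algebra are labelled by indecomposables $M,N$, put
$$[\![f,g]\!]=\frac{fg}{\langle M,N\rangle}-\frac{gf}{\langle N,M\rangle}.$$

Let $A$ be the free $\mathbb Q$-algebra on the *letters* $x_a$ $(a\in I)$ and $z_t$ $(t\in T)$. We define an element $u_M\in A$, labelled by $M$, for each indecomposable $M$. It is written $x_{a,b}$ if $M=X_{a,b}$ with $b\neq\infty$, and $z_a$ if $M=Z_a$. For the remaining pairs $a,b\in I$, put $x_{a,b}=1/(q-1)$ if $b=a-1$, and $x_{a,b}=0$ otherwise. Start from $x_{a,a}=x_a$ and the $z_t$, and set
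$$\begin{aligned}
x_{a,b}&=[\![x_a,x_{a+1,b}]\!]-\delta_{b,a+\sigma}\,q^{\varepsilon}x_{a+1,b-1}&&(a<b),\\
z_{a-1}&=[\![x_{a-1},z_a]\!]&&(a\le t),\\
z_{a+1}&=[\![z_a,x_{a+\sigma}]\!]&&(a\ge t).
\end{aligned}\tag{2}$$

Consider the following relations.

**(R1)** $[\![x_a,x_b]\!]=\frac q{q-1}(\delta_{b,a+\sigma}-\delta_{a,b+\sigma})$ for $b\ne a,\,a\pm1$.

**(R2)** $[\![x_a,x_{a,a+1}]\!]=\varepsilon q^{-1}x_a$ and $[\![x_{a,a+1},x_{a+1}]\!]=\varepsilon q^{-1}x_{a+1}$.

**(R3)** $[\![x_c,z_t]\!]=0$ for $c\ne t-1,\ t+\sigma$.

**(R4)** $[\![x_{t-1},z_{t-1}]\!]=[\![x_{t+\sigma},z_{t-1}]\!]=[\![z_{t+1},x_{t+\sigma}]\!]=0$.

**(R5)** $[\![x_t,z_{t-1}]\!]=[\![z_{t+1},x_{t+\sigma-1}]\!]=-\varepsilon z_t$.

**(R6)** For distinct $a,b\in T$, and for $(a,b)=(t-1,t)$ and $(t,t+1)$,
$$[\![z_a,z_b]\!]=\frac{x_{b,a+\sigma-1}}{\langle Z_a,Z_b\rangle}-\frac{x_{a,b+\sigma-1}}{\langle Z_b,Z_a\rangle}.$$

**Theorem 1.** *For all $r,m\ge1$, the homomorphism $\xi\colon A\to\mathcal H(\mathcal C)$ with $\xi(x_a)=X_a$ and $\xi(z_t)=Z_t$ sends each $u_M$ to $M$, and it induces isomorphisms*
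$$\mathbb Q\langle x_a:a\in I\rangle/(\mathrm{R1},\mathrm{R2})\cong\mathcal H(\mathcal X),\qquad A/(\mathrm{R1},\dots,\mathrm{R6})\cong\mathcal H(\mathcal C).$$

The application to gentle algebras uses the same known facts as [BS, §6]. Let $\Lambda(p,n,p)$ be the gentle algebra given by an oriented $p$-cycle, on which all paths of length two vanish, with a tail of length $n$ attached. Every one-cycle gentle algebra $\Lambda$ of infinite global dimension is derived equivalent to some $\Lambda(p,n,p)$ [V, BGS]. Then
$$K^b(\operatorname{proj}\Lambda)\simeq\mathcal X(p,p+n),\qquad D^b(\operatorname{mod}\Lambda)\simeq\mathcal C(p,p+n);$$
see [B, §5], [ALPP, §3] and also [CY1]. This gives the main result of [BS].

**Corollary 2.** *For such $\Lambda$, Theorem 1 with $r=p$ and $m=p+n$ presents $\mathcal H(K^b(\operatorname{proj}\Lambda))$ and $\mathcal H(D^b(\operatorname{mod}\Lambda))$.*

## 3. The Hall algebra

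### 3.1. A basis

**Lemma 3.** *(a) For any total order on the indecomposables, the ordered monomials in them form a basis of $\mathcal H(\mathcal T)$.*

*(b) If $M\not\cong N$ are indecomposable, then $F^{M\oplus N}_{M,N}=\langle M,N\rangle$.*

*Proof.* Write $\hom=\dim\operatorname{Hom}$. In a nonsplit triangle $M\to L\to N\to\Sigma M$, the identity of $N$ does not lift to $L$. Hence
$$\hom(L,L)\le\hom(M,L)+\hom(N,L)<\hom(M,M\oplus N)+\hom(N,M\oplus N).$$
Applied to $M\oplus K\to L\oplus K\to N$, this gives
$$\dim\operatorname{End}(L\oplus K)<\dim\operatorname{End}(M\oplus N\oplus K)\quad\text{for every }K.$$

Expand a product $M_1\cdots M_n$ from left to right, taking for $K$ the sum of the factors not yet used. The result is a positive multiple of $M_1\oplus\dots\oplus M_n$ plus objects with smaller endomorphism algebras. This triangularity and the Krull–Schmidt property give (a).

The inequality also shows that every triangle $M\to M\oplus N\to N\to\Sigma M$ splits. So in (b), the maps $M\to M\oplus N$ with cone $N$ are the split monomorphisms, that is, the maps with invertible first component. There are $|\operatorname{Aut}M|\,|\operatorname{Hom}(M,N)|$ of them. Now use (1). ∎

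### 3.2. Two commutator formulas

The list of arrows gives, for $b\le\infty$,
$$\hom(X_c,X_{a,b})=\delta_{c,a}+\delta_{c,b+1-\sigma},\qquad \hom(X_{a,b},X_c)=\delta_{c,b}+\delta_{c,a-1+\sigma}.\tag{3}$$
In each sum, the first term counts degree $0$ and the second degree $1$. Also $\hom(Z_a,Z_c)$ is $1$ if $a\le c$ and $0$ otherwise.

Consider the contravariant cohomological functor
$$h(M)=\bigoplus_{c\in I}\operatorname{Hom}(M,Z_c).$$
It takes values in $I$-graded $\mathbb F[s]$-modules, with $s$ acting through the arrows $Z_c\to Z_{c+1}$. It is nonzero on arrows of degree $0$ and zero on arrows of degree $1$.

The module $h(X_{a,b})$ is cyclic, with one basis vector in each degree $c$ such that $a\le c\le b$. These modules are pairwise nonisomorphic and have graded endomorphism ring $\mathbb F$. So $h(M)$ determines $M$ up to isomorphism. Moreover, $M\in\mathcal X$ exactly when $\dim h(M)<\infty$, so $\mathcal X$ is a triangulated subcategory.

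**Lemma 4.** *A nonzero map $f$ of one of the following forms satisfies the conditions shown. In this table an empty interval denotes the zero object.*

| $f$ | if $h(f)\ne0$ | if $h(f)=0$ |
|---|---|---|
| $X_c\to X_{a,b}$ | $c=a$, $\operatorname{cone}f\cong X_{a+1,b}$ | $c=b+1-\sigma$, $\operatorname{cone}f\cong X_{a,b+1}$ |
| $X_{a,b}\to X_c$ | $c=b$, $\operatorname{fib}f\cong X_{a,b-1}$ | $c=a-1+\sigma$, $\operatorname{fib}f\cong X_{a-1,b}$ |
| $Z_a\to Z_c$ | $a\le c$, $\operatorname{fib}f\cong X_{a,c-1}$ | does not occur |

*Proof.* The conditions on $c$ come from the Hom spaces above.

Suppose $h(f)\ne0$. Then $h(f)$ is surjective in the first row and injective in the other two. Since $\Sigma$ permutes the $Z_c$, the same holds for all $h(\Sigma^nf)$. The long exact sequence gives $h(\operatorname{cone}f)=\ker h(f)$ in the first row, and $h(\operatorname{fib}f)=\operatorname{coker}h(f)$ in the others. These are the stated intervals.

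In particular we have triangles
$$X_{a,b}\to X_{a,b+1}\to X_{b+1}\quad(b\neq\infty),\qquad X_{a-1}\to X_{a-1,b}\to X_{a,b},$$
on which $h$ is short exact. Their connecting maps $X_{b+1-\sigma}\to X_{a,b}$ and $X_{a,b}\to X_{a-1+\sigma}$ are therefore killed by $h$. They are nonzero because the middle terms are indecomposable. A nonzero map between indecomposables that is killed by $h$ is unique up to a scalar. This proves the last column. ∎

In $\mathcal H(\mathcal C)$, put $E_{a,b}=X_{a,b}$ if $a\le b$, put $E_{a,a-1}=1/(q-1)$, and put $E_{a,b}=0$ otherwise.

**Proposition 5.** *For $X_{a,b}\ne X_c$, with $b\le\infty$,*
$$\begin{aligned}{}[\![X_c,X_{a,b}]\!]={}&\delta_{c,a-1}E_{a-1,b}+\delta_{c,b-\sigma}\,q^{\delta_{a,b}-\delta_{a,c}}E_{a,b-1}\\
&-\delta_{c,b+1}E_{a,b+1}-\delta_{c,a+\sigma}\,q^{\delta_{a,b}-\delta_{b,c}}E_{a+1,b}.\end{aligned}\tag{4}$$
*For $a\ne b$,*
$$[\![Z_a,Z_b]\!]=\frac{E_{b,a+\sigma-1}}{\langle Z_a,Z_b\rangle}-\frac{E_{a,b+\sigma-1}}{\langle Z_b,Z_a\rangle}.\tag{5}$$

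Before proving this, we note three special cases of (4):
$$[\![X_c,Z_a]\!]=\delta_{c,a-1}Z_{a-1}-\delta_{c,a+\sigma}Z_{a+1},\tag{6}$$
$$[\![X_a,X_{a+1,b}]\!]=X_{a,b}+\delta_{b,a+\sigma}\,q^\varepsilon E_{a+1,b-1},\tag{7}$$
$$[\![X_a,X_{a,a+1}]\!]=\varepsilon q^{-1}X_a,\qquad [\![X_{a,a+1},X_{a+1}]\!]=\varepsilon q^{-1}X_{a+1}.\tag{8}$$
By (6), (7) and induction, $\xi(u_M)=M$. It follows that $\xi$ respects all the relations: (R1) is (4) with $a=b$, (R2) is (8), (R3)–(R5) are instances of (6), and (R6) is an instance of (5).

*Proof of Proposition 5.* By Lemma 3(b), the split terms cancel in both brackets. So only nonsplit triangles matter.

Put $N=X_{a,b}$ and consider a nonsplit triangle $X_c\to L\to N\to X_{c+\sigma}$. Since $\operatorname{Hom}(X_c,\Sigma X_c)=0$, the long exact sequence gives $\langle X_c,L\rangle=\langle X_c,X_c\rangle\langle X_c,N\rangle$. Also $|\operatorname{End}X_c|/|\operatorname{Aut}X_c|=q/(q-1)$. So (1) becomes
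$$\frac{F^L_{X_c,N}}{\langle X_c,N\rangle}=\frac q{q-1}\,\pi,\tag{9}$$
where $\pi$ is the proportion of maps $f\colon X_c\to L$ with cone $N$. The second row of Lemma 4 lists the possible $L$, and the first row then determines $\pi$.

- If $c=a-1$, we get $L=X_{a-1,b}$. The maps with cone $N$ are those with $h(f)\ne0$, so $\pi=(q-1)/q$.
- If $c=b-\sigma$ and $a<b$, we get $L=X_{a,b-1}$. The maps with cone $N$ are the $q-1$ nonzero maps with $h(f)=0$, so $\pi=(q-1)/q^{1+\delta_{a,c}}$.
- If $c=b-\sigma$ and $a=b$, we get $L=0$ and $\pi=1$.

This gives the first line of (4).

In a nonsplit triangle $N\to L\to X_c$, the object $L$ is the cone of a nonzero map $X_{c-\sigma}\to N$. So $L=X_{a,b+1}$ with $c=b+1$, or $L=X_{a+1,b}$ with $c=a+\sigma$ and $a<b$, or $L=0$ with $c=a+\sigma$ and $a=b$. The second expression in (1) gives $F^L_{N,X_c}/\langle N,X_c\rangle=\frac q{q-1}\pi$, where $\pi$ is now the proportion of maps $L\to X_c$ with fibre $N$. By the second row of Lemma 4, $\pi$ is respectively $(q-1)/q$, $(q-1)/q^{1+\delta_{b,c}}$ and $1$. This gives the second line of (4).

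Finally, a nonsplit triangle $Z_a\to L\to Z_b\to Z_{a+\sigma}$ exists exactly when $b\le a+\sigma$. Then $L=X_{b,a+\sigma-1}$, or $L=0$ if $b=a+\sigma$. The list of arrows shows that $\operatorname{End}Z_a=\mathbb F$, that $\{Z_a,Z_a\}=\{Z_a,L\}=1$, and that $\hom(Z_a,L)=1$ if $L\neq0$. Hence $F^L_{Z_a,Z_b}$ is $1$ if $L\ne0$ and $1/(q-1)$ if $L=0$. This proves (5). ∎

## 4. Chains

In any $\mathbb Q$-algebra, put $[f,g]=fg-gf$. Write $f\sim g$ if $fg=\lambda gf$ for some $\lambda\in\mathbb Q^\times$. We will often use the following evident fact.

> $(*)$ If $f\sim g_i$ for all $i$, then $f\sim g$ for every multilinear polynomial $g$ in the $g_i$.

Write $f\to g$ if the quantum Serre relations
$$f\,[f,g]=q\,[f,g]\,f,\qquad [f,g]\,g=q\,g\,[f,g]$$
hold. A *chain* is a sequence $y_1\to y_2\to\dots\to y_n$ in which nonconsecutive terms commute. By the Jacobi identity, its iterated commutator $[y_1,\dots,y_n]$ does not depend on the bracketing.

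**Lemma 6.** *In a chain, $y_i\sim[y_1,\dots,y_n]$ for every $i$.*

*Proof.* This is clear for $n\le2$. For a chain $a\to b\to c$, put $u=[a,b]$, $w=[b,c]$ and $v=[u,c]=[a,w]$. We have
$$au=qua,\qquad ub=qbu,\qquad bw=qwb,\qquad wc=qcw.$$
Apply the derivation $[-,c]$ to the first two equations and $[a,-]$ to the last two:
$$av=qva,\qquad vb+uw=q(wu+bv),\qquad uw+bv=q(vb+wu),\qquad vc=qcv.$$
Subtracting the middle equations gives $(1+q)(vb-bv)=0$. So $v$ commutes with $b$, which settles $n=3$. It also follows that $uv=qvu$ and $vw=qwv$. Thus $u\to c$ and $a\to w$.

For $n\ge4$ we may therefore replace the first two terms, or the last two, by their commutator. This gives a shorter chain with the same iterated commutator. One of the two choices leaves $y_i$ untouched, and induction finishes the proof. ∎

## 5. Proof of Theorem 1

Let $B=A/(\mathrm{R1},\dots,\mathrm{R6})$. We show that, for a suitable order on the indecomposables, **the ordered monomials in the $u_M$ span $B$.** This proves the theorem for $\mathcal C$, because by §3 the map $\xi$ factors through $B$ and takes this family of monomials to a basis. The proof for $\mathcal X$ is the same, with everything involving the $z$'s omitted.

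### Step 1. Pass to leading terms

The recursions (2) attach a word to each indecomposable:
$$w(X_{a,b})=x_a\cdots x_b\quad(b\neq\infty),\qquad
w(Z_a)=\begin{cases}x_a\cdots x_{t-1}\,z_t&(a\le t),\\ z_t\,x_{t+\sigma}\cdots x_{a+\sigma-1}&(a\ge t).\end{cases}$$
Define $\bar u_M$ by (2) with the term containing $\delta_{b,a+\sigma}$ omitted. It is multilinear in the letters of $w(M)$.

Give each $x_a$ weight $1$. Give the $z_t$ an integer weight so large that, in the finitely many relations (R6), the right side has lower weight than the left. Then $u_M=\bar u_M+(\text{lower weight})$, and each defining relation has the form
$$[\![\bar u_M,\bar u_N]\!]=\text{terms of lower weight}.$$
Let $\bar B$ be the quotient of $A$ by these left sides.

It suffices to show that the ordered monomials in the $\bar u_M$ span $\bar B$. Indeed, by homogeneity each word of weight $n$ is then equal in $B$ to a combination of ordered monomials in the $u_M$ and words of weight less than $n$. Induction on $n$ applies.

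### Step 2. Remove the scalars

The algebra $\bar B$ is graded by the number of occurrences of each letter. For homogeneous $f$, let $f^\circ$ be the direct sum of the objects $\xi(y)$ over its letters $y$, with multiplicities. Define a new product by
$$f*g=fg/\langle f^\circ,g^\circ\rangle.$$
It is associative because $\langle-,-\rangle$ is bimultiplicative on direct sums. It only rescales products of homogeneous elements, so we may prove the spanning statement for $*$.

Put
$$\omega(M,N)=\log_q\frac{\langle M,N\rangle}{\langle N,M\rangle},\qquad \Delta(M,N)=\omega(M,N)-\omega\bigl(w(M)^\circ,w(N)^\circ\bigr).$$
Both are antisymmetric. Directly from the definitions,
$$[\![\bar u_M,\bar u_N]\!]\ \text{ is a nonzero multiple of }\ \bar u_M*\bar u_N-q^{\Delta(M,N)}\,\bar u_N*\bar u_M.\tag{10}$$

**Lemma 7.** *We have $\Delta(Z_{t-1},Z_t)=\Delta(Z_t,Z_{t+1})=1$, and*
$$\Delta(X_c,M)=\begin{cases}\delta_{c,a}-\delta_{c,b}&M=X_{a,b},\ b\ne\infty,\\ \delta_{c,a}-\delta_{c,t}&M=Z_a,\ a\le t,\\ \delta_{c,t+\sigma-1}-\delta_{c,a+\sigma-1}&M=Z_a,\ a\ge t.\end{cases}$$

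*Proof.* Put $e(n\sigma)=(-1)^n$ for $n\ge0$, and $e=0$ elsewhere, including at $\pm\infty$. Then $e(i)+e(i-\sigma)=\delta_{i,0}$. The Hom spaces listed in §3.2 give
$$\begin{aligned}\log_q\langle X_c,X_{a,b}\rangle&=e(a-c)+e(b+1-\sigma-c),\\ \log_q\langle X_{a,b},X_c\rangle&=e(c-b)+e(c+1-\sigma-a),\\ \log_q\langle Z_a,Z_c\rangle&=\textstyle\sum_{j\in\mathbb N}e(c-a-j).\end{aligned}\tag{11}$$
Thus $\omega(Z_a,Z_{a+1})=e(1)+1$, while $\omega(X_{t-1},Z_t)=\omega(Z_t,X_{t+\sigma})=e(1)$. This is the first claim.

Now fix $c$ and put $\phi(i)=\omega(X_c,Z_i)$. By (11), for $b\neq\infty$,
$$\omega(X_c,X_{a,b})=\phi(a)+\phi(b+1-\sigma),\qquad \phi(i)+\phi(i-\sigma)=\delta_{c,i}-\delta_{c,i-1}.$$
By the first identity, $-\Delta(X_c,M)$ is the sum of $\phi(i)+\phi(i-\sigma)$ over $a<i\le b$, over $a<i\le t$, or over $t+\sigma\le i<a+\sigma$, respectively. By the second, these sums telescope to the stated values. ∎

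For the rest of §5, all products and commutators are taken in $(\bar B,*)$.

By Lemma 7, every bracket in (2) has $\Delta=0$. So by (10), $\bar u_M$ is a nonzero multiple of the ordinary iterated commutator $v(M)$ of the letters of $w(M)$, bracketed as in (2). Write $\zeta_a=v(Z_a)$.

Call two letters *adjacent* if they form one of the pairs $\{x_a,x_{a+1}\}$, $\{x_{t-1},z_t\}$, $\{z_t,x_{t+\sigma}\}$. By (10) and Lemma 7, the following hold.

**(G1)** Nonadjacent letters commute. This comes from (R1), (R3), and (R6) with $a,b\in T$, where $\Delta=0$.

**(G2)** $x_a\to x_{a+1}$ and $x_{t-1}\to z_t\to x_{t+\sigma}$. This comes from (R2), the first and last brackets of (R4), and the rest of (R6). All six brackets have $\Delta=1$.

**(G3)** $\zeta_{t-1}\sim x_t$, $\ \zeta_{t+1}\sim x_{t+\sigma-1}$, and $[\zeta_{t-1},x_{t+\sigma}]=0=[x_{t-1},\zeta_{t+1}]$. The first two come from (R5). The third comes from the middle bracket of (R4), where $\Delta=0$. The fourth equals the third by the Jacobi identity, since $x_{t-1}$ and $x_{t+\sigma}$ commute.

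### Step 3. Commutation up to scalars

For $a\in t+\mathbb Z$, the word $w(Z_a)$ is a segment, with one end at $z_t$, of the line
$$\ell_t:\qquad\cdots\to x_{t-2}\to x_{t-1}\to z_t\to x_{t+\sigma}\to x_{t+\sigma+1}\to\cdots.$$
Only consecutive letters of $\ell_t$ are adjacent. The lines for different $t$ are disjoint, because the indices to the right of $z_t$ lie in $T+\mathbb N$ and those to the left do not. By (G1) and (G2), every $w(M)$ is a chain.

**Lemma 8.** *(a) If $b\ne\infty$ and $c\ne a-1,\ b+1$, then $x_c\sim v(X_{a,b})$.*

*(b) If $a\in t+\mathbb Z$ and $a\ne t$, then $y\sim\zeta_a$ for every letter $y$ except possibly the one that prolongs $w(Z_a)$. This letter is $x_{a-1}$ if $a<t$, and $x_{a+\sigma}$ if $a>t$.*

*(c) For every $b\le\infty$ and all $a,a'\le b$, we have $v(X_{a,b})\sim v(X_{a',b})$.*

*Proof.* (a) If $x_c$ occurs in the word, use Lemma 6. Otherwise it commutes with every letter of the word, by (G1).

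(b) By Lemma 6 we may assume that $y$ does not occur in $w(Z_a)$. A letter $z_{t'}$ with $t'\ne t$ is adjacent only to letters of $\ell_{t'}$, so it commutes with all of $\ell_t$. So let $y=x_c$. According as $a<t$ or $a>t$, write
$$\zeta_a=[x_a,\dots,x_{t-2},\zeta_{t-1}]\qquad\text{or}\qquad\zeta_a=[\zeta_{t+1},x_{t+\sigma+1},\dots,x_{a+\sigma-1}].$$
Since $y$ neither occurs in the word nor prolongs it, it commutes with the displayed $x$'s. In the first case, $y$ either commutes with both letters of $\zeta_{t-1}$ or is one of $x_t,\ x_{t+\sigma}$. In the second, it either commutes with both letters of $\zeta_{t+1}$ or is one of $x_{t+\sigma-1},\ x_{t-1}$. Now apply (G3) and $(*)$.

(c) Suppose that $w(X_{a,b})$ is at least as long as $w(X_{a',b})$. If both have length one, use (G1). Otherwise, by $(*)$, it suffices to show that $y\sim v(X_{a,b})$ for each letter $y$ of $w(X_{a',b})$. For $b\neq\infty$ this follows from (a). For $b=\infty$ it follows from (b): a word $w(Z_{a'})$ containing the prolonging letter would lie on the same line as $w(Z_a)$ and be strictly longer. ∎

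### Step 4. Spanning

For $b\in I\cup\{\infty\}$, let $P_b$ be the unital subalgebra generated by the $v(X_{a,b})$ with $a\le b$. By Lemma 8(c), it is spanned by the ordered monomials in these elements, for any chosen order.

Let $c\in I$ with $c\ne b+1$, and let $v$ be one of these generators. By Lemma 8(a),(b), or by (G1) if $v=z_t$, either $x_c\sim v$ or $\pm[x_c,v]$ is another generator of $P_b$. Hence
$$x_cP_b\subseteq P_bx_c+P_b\qquad(c\ne b+1).\tag{12}$$

Choose a total order $\prec$ on $I$ refining $<$, and put
$$V=\sum_{b_1\succ\dots\succ b_n}P_\infty P_{b_1}\cdots P_{b_n}.$$
Then $1\in V$ and $z_tV\subseteq V$.

We also have $x_cV\subseteq V$. Since $1\in P_c$, we may assume that $c$ is one of the $b_i$. By (12), we can move $x_c$ to the right past $P_\infty$ and past every $P_b$ with $b\succ c$. It is then absorbed by $P_c$, which contains $x_c=v(X_{c,c})$.

So $V$ is a left ideal containing $1$, and $V=\bar B$. Order the indecomposables by $\prec$-decreasing right end, starting with $\infty$, and break ties arbitrarily. The ordered monomials in the $v(M)$ span $V$. By Steps 1 and 2, Theorem 1 follows. ∎

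## 6. Comparison with the relations of [BS]

This section only translates notation. The numbers of the relations, and the corrections, refer to the theorems in §4.3 and §5.3 of the arXiv version of [BS].

**The category.** The index $(k,i)$ of [BS] is our $(k-1)\sigma+i$. Their arrows $\alpha,\alpha',\beta$ have our degree $0$, and $\beta',\gamma$ have our degree $1$. Their degree is twice ours, increased by $1$ if the target is a $Z$ and decreased by $1$ if the source is a $Z$. So the composition rules agree.

**The constants.** Their $[M,N]$ is our $\langle M,N\rangle$, which is invariant under translation by $I$. In particular,
$$\lambda_i=\langle X_0,X_i\rangle,\quad \mu_i=\langle X_0,Z_i\rangle,\quad \nu_i=\langle Z_0,X_i\rangle,\quad \kappa_i=\langle Z_0,Z_i\rangle,$$
$$\mu_i'=\langle X_\sigma,Z_{i+1}\rangle,\qquad \nu_i'=\langle Z_1,X_{\sigma+i}\rangle.$$
Their $\Phi^{(k)}_{i,j}$, for $i\le j$, is a polynomial in the $x$'s that maps to $X^{(k)}_{i,j}$. By the first isomorphism of Theorem 1, any such polynomial agrees with the corresponding $x_{a,b}$ modulo (R1) and (R2).

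**The relations.** Substituting
$$z_{t-1}=\frac{x_{t-1}z_t}{\mu_1}-\frac{z_tx_{t-1}}{\nu_{-1}},\qquad z_{t+1}=\frac{z_tx_{t+\sigma}}{\nu'_1}-\frac{x_{t+\sigma}z_t}{\mu'_{-1}}$$
turns our list into theirs.

| Here | Relations in [BS] |
|---|---|
| (R1) | 1, 1′ |
| (R2) | 2, 3 |
| (R3) | 5 |
| (R4) | 8, 10, 12 |
| (R5) | 9, 11 |
| (R6) | 4, 4′, 6, 7 |

Only (R2) needs more than substitution. By (11),
$$\langle X_a,X_{a,a+1}\rangle=\langle X_{a,a+1},X_{a+1}\rangle=\lambda_0\lambda_1,$$
$$\langle X_{a,a+1},X_a\rangle=\langle X_{a+1},X_{a,a+1}\rangle=\lambda_0\lambda_{-1}/q.$$
Also $x_{a,a+1}=[\![x_a,x_{a+1}]\!]-\varepsilon q/(q-1)$, and $(\lambda_{-1},\lambda_0,\lambda_1)=(1,q^2,q^{-2})$ when $\varepsilon=1$. So $\lambda_0$ times the first relation in (R2) reads
$$\frac{x_a^2x_{a+1}}{\lambda_1^2}-\frac{(q+1)\,x_ax_{a+1}x_a}{\lambda_1\lambda_{-1}}+\frac{q\,x_{a+1}x_a^2}{\lambda_{-1}^2}=\varepsilon q(q+1)x_a.$$
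This is their relation 2. The second relation in (R2) gives their relation 3 in the same way.

**Corrections.** The presentation of $\mathcal H(\mathcal X)$ is exactly that of [BS]. Their list for $\mathcal H(\mathcal C)$ needs three corrections, all built into Theorem 1.

1. The convention $\Phi^{(k)}_{i,i-1}=0$ must be replaced by $\Phi^{(k)}_{i,i-1}=1/(q-1)$, which is the coefficient of the unit in $Z_a\cdot\Sigma Z_a$.
2. In relation 7, the two symbols $x^{(k)}_{i,j}$ should read $\Phi^{(k)}_{i,j}$, as in relation 6.
3. Relations 9 and 11 need the extra summand $\delta_{rm,1}z^{(k)}$. For $r=m=1$, formula (6) shows that the printed elements map to $-Z_0$.

The second is a misprint. The first and third are forced, since without them $\xi$ does not vanish on the listed elements.
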